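\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}

\title{The Ternary Ghost-Pulse Constraint:\\ Forbidden Blocks as Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashyap, Siegel, and Vardy proved that the ones of a binary sequence can be given signs satisfying the ternary ghost-pulse constraint TGP$(2)$ if and only if the sequence avoids the blocks $011100$, $001110$, and $001111100$. Their proof builds an encoder from a table of sign patterns and checks it context by context. We give a short proof that needs no table and yields both implications at once. The valid sign assignments are the proper two-colorings of a graph, and the three blocks correspond exactly to the odd cycles of that graph. We also recover the capacity of the constraint and an explicit rule for choosing the signs.
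\end{abstract}

\begin{IEEEkeywords}
Bipartite graphs, capacity, constrained coding, forbidden blocks, ghost pulses.
\end{IEEEkeywords}

\section{Introduction}

\noindent
Nonlinear effects in an optical fiber make some bit patterns less reliable than others, and constrained codes offer a way to avoid such patterns. This paper concerns one of the constraints introduced for that purpose by Kashyap, Siegel, and Vardy~\cite{KSV}.

\subsection{Background on Ghost-Pulse Constraints}

\noindent
In the model of~\cite{KSV}, pulses in time slots $k$, $l$, and $m$ can create a spurious \emph{ghost pulse} in slot $k+l-m$ if that slot is empty. Ruling out all such configurations leaves zero capacity, so two relaxations are made. Only pulses within distance $t$ of one another are taken to interact. In addition, the transmitter gives each pulse a sign, which the receiver does not see, and only triples of equal sign are counted. The result is the TGP$(t)$ constraint, and the basic question is which binary sequences can be signed so as to satisfy it.

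For $t=1$ they all can, by alternating the signs. The main theorem of~\cite{KSV} on the ternary constraints \cite[Theorem~8]{KSV} settles $t=2$: a valid choice of signs exists exactly when no member of
\[
\cF=\{\,011100,\ 001110,\ 001111100\,\}
\]
occurs as a block of consecutive symbols. It follows that the capacity is about $0.96$.

\subsection{Related Work}

\noindent
The only earlier proof known to us is the original one \cite[Lemmas~9--11]{KSV}. It obtains necessity by going through the signings of each block in $\cF$. For sufficiency, it signs the maximal runs of ones using a table with seven entries and three exceptional rules. The table is then verified by inspection, as are $18$ contexts for runs of length five and $11$ contexts for runs of length three.

We keep from~\cite{KSV} the decomposition into maximal runs and, in Section~\ref{sec:coding}, the rule of changing sign from one run to the next. The view of signs as colors comes from the Ramsey-theoretic study of the unbounded constraint by the same authors~\cite{Ramsey}. The cycle that we call a ring is a familiar one; it appears, for instance, as Supnick's traveling-salesman tour~\cite{Supnick}.

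\subsection{The Approach of This Paper}

\noindent
The constraint is stated for triples of pulses, but for $t=2$ it reduces to a condition on pairs. Choosing signs thus amounts to two-coloring a graph. All cycles of this graph have the same shape, and asking when an odd one is present produces the list $\cF$, which need not be known in advance. The ends of the sequence require no separate treatment. The only outside fact used to prove the theorem is the textbook one that a graph has a proper two-coloring if and only if it has no odd cycle~\cite[Section~1.6]{Diestel}.

\section{Definitions}

\noindent
Write $[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$. Fix a sequence $\yy\in\{0,1\}^n$, and let
\[
Z=\{\,i\in[n] : y_i=0\,\}
\]
be its set of empty slots. In particular, integers outside $[n]$ never belong to $Z$. A \emph{signing} of $\yy$ is a sequence $\xx\in\{-1,0,1\}^n$ with $|x_i|=y_i$ for all $i$.

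\begin{definition}
A \emph{violation} in a signing $\xx$ is a triple $(k,l,m)$ of positions in $[n]$, repetitions allowed, any two of which differ by at most $2$, such that
\[
x_k=x_l=x_m\ne0 \quad\text{and}\quad k+l-m\in Z.
\]
A signing with no violation \emph{satisfies the TGP$(2)$ constraint}. The set of all $\yy\in\{0,1\}^n$ having such a signing is denoted by $\cB_{3;2}(n)$.
\end{definition}

\begin{definition}
The \emph{conflict graph} $G(\yy)$ has vertex set $[n]\setminus Z$. Distinct vertices $k$ and $m$ are adjacent if $|k-m|\le2$ and at least one of $2k-m$ and $2m-k$ lies in $Z$.
\end{definition}

Thus, for pairs of vertices,
\begin{align}
\{i,i+1\}\text{ is an edge} &\iff i-1\in Z\text{ or }i+2\in Z, \label{short}\\
\{i,i+2\}\text{ is an edge} &\iff i-2\in Z\text{ or }i+4\in Z. \label{long}
\end{align}

For $b\ge a+2$, the \emph{ring} $R[a,b]$ is the cycle on $[a,b]$ that goes up through $a,a+2,a+4,\ldots$ and comes back down through $\ldots,a+3,a+1$. It has length $b-a+1$ and consists of the pairs
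\[
\{a,a+1\},\quad \{b-1,b\},\quad \{i,i+2\}\ \text{ for } i\in[a,b-2].
\]

\section{The TGP$(2)$ Constraint}

\subsection{The Forbidden Blocks}

\begin{theorem}[Kashyap, Siegel, and Vardy]\label{main}
For every $n\ge1$, a sequence $\yy\in\{0,1\}^n$ belongs to $\cB_{3;2}(n)$ if and only if it contains no block from $\cF$.
\end{theorem}

The proof uses two observations about the conflict graph.

\begin{lemma}\label{pairs}
A signing of $\yy$ has a violation if and only if some edge of $G(\yy)$ joins two equal signs.
\end{lemma}

\begin{proof}
If an edge $\{k,m\}$ joins equal signs, then $(k,k,m)$ or $(m,m,k)$ is a violation.

Conversely, let $(k,l,m)$ be a violation. Since $k+l-m\in Z$, it is none of $k,l,m$. Hence $m$ is not $k$, not $l$, and not their midpoint. If $k=l$, then $\{k,m\}$ is an edge. Otherwise the three positions are consecutive integers in some order, and by symmetry between $k$ and $l$ we may take $l$ to be the middle one. Then $2k-l=k+l-m\in Z$, so $\{k,l\}$ is an edge.
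\end{proof}

\begin{lemma}\label{rings}
Every cycle of $G(\yy)$ is a ring.
\end{lemma}

\begin{proof}
At most one edge passes over a position $j\in Z$, namely $\{j-1,j+1\}$, whereas a cycle with vertices on both sides of $j$ would need two. Each cycle therefore lies within a maximal run of ones $[a,b]$. By \eqref{short}, $\{i,i+1\}$ is not an edge when $a<i<b-1$. So the cycle is a subgraph of the cycle $R[a,b]$, and must equal it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{pairs}, $\yy\notin\cB_{3;2}(n)$ if and only if $G(\yy)$ has no proper two-coloring. By Lemma~\ref{rings}, this happens if and only if $G(\yy)$ contains a ring of odd length.

Let $[a,b]$ be any interval of ones of odd length at least $3$. We determine when $G(\yy)$ contains $R[a,b]$. By \eqref{short}, the pairs $\{a,a+1\}$ and $\{b-1,b\}$ are both edges exactly when $a-1,\,b+1\in Z$. Assume this, and apply \eqref{long} to the other pairs of the ring.

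\smallskip
\textbf{Length 3.} The only other pair is $\{a,b\}$. It is an edge exactly when $a-2\in Z$ or $b+2\in Z$. This gives $001110$ and $011100$.

\smallskip
\textbf{Length 5.} The pair $\{a+1,a+3\}$ is an edge because $a-1\in Z$. The pairs $\{a,a+2\}$ and $\{b-2,b\}$ are both edges exactly when $a-2\in Z$ and $b+2\in Z$. This gives $001111100$.

\smallskip
\textbf{Length 7 or more.} The pair $\{a+2,a+4\}$ is not an edge, because $a,\,a+6\notin Z$.

\smallskip
Hence $G(\yy)$ contains an odd ring if and only if $\yy$ contains a block from $\cF$.
\end{proof}

The rest of this section derives the capacity formula and an encoder, both of which accompany the theorem in~\cite{KSV}.

\subsection{The Capacity}

\noindent
Let $g_n=|\cB_{3;2}(n)|$. Theorem~\ref{main} gives $g_{n+n'}\le g_ng_{n'}$, so the capacity $H_3(2)=\lim_{n\to\infty}\frac1n\log_2 g_n$ exists by subadditivity. It is evaluated in \cite[Corollary~12]{KSV} using a theorem of Guibas and Odlyzko. A standard count by runs suffices.

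\begin{corollary}
We have $H_3(2)=\log_2\rho\approx0.96048$, where $\rho\approx1.94596$ is the root of largest magnitude of
\[
p(z)=z^{10}-2z^9+z^5-z^4+2z^3-z^2-2z+1.
\]
\end{corollary}

\begin{proof}
Let $f_n$ count the members of $\cB_{3;2}(n)$ that begin and end with $00$. Each block in $\cF$ begins and ends with $0$ and has three or five ones, so if $\yy$ avoids $\cF$, then so does $00\,1^6\,\yy\,1^6\,00$. Thus $f_n\le g_n\le f_{n+16}$, and $2^{-H_3(2)}$ is the radius of convergence of $\sum f_nw^n$.

Define the phrases $u_j=1^j0$ for $j\ge0$. A sequence that begins and ends with $00$ factors uniquely as
\[
0\,u_0\,(v_1u_0)\cdots(v_ru_0),\qquad r\ge0,
\]
where each $v_i$ is a possibly empty string of phrases other than $u_0$. The blocks in $\cF$ are $0u_3u_0$, $0u_0u_3$, and $0u_0u_5u_0$. They are avoided exactly when no $v_i$ begins with $u_3$, ends with $u_3$, or equals $u_5$.

Put $P=\sum_{j\ge1}w^{j+1}=w^2/(1-w)$. Counted by length, the permitted strings $v_i$ with no phrase, one phrase, or several phrases have generating function
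\begin{align*}
V(w)&=1+(P-w^4-w^6)+\frac{(P-w^4)^2}{1-P}\\
&=w^4-w^6+\frac{(1-w)(1-w^4)^2}{1-w-w^2}.
\end{align*}
This series has nonnegative coefficients, converges for $|w|<\theta=(\sqrt5-1)/2$, and tends to infinity as $w\uparrow\theta$. So there is a unique $w_0\in(0,\theta)$ with $w_0V(w_0)=1$, and $w_0$ is the radius of convergence of
\[
\sum_n f_nw^n=w^2\sum_{r\ge0}\bigl(wV(w)\bigr)^r .
\]
Finally, multiplying out gives
\[
(1-w-w^2)\bigl(1-wV(w)\bigr)=w^{10}p(1/w).
\]
For $|w|\le w_0$ we have $|wV(w)-w|\le1-w_0$, and in this disk $|1-w|\le1-w_0$ holds only at $w_0$. Hence $w_0$ is the only zero of the left-hand side in the disk, and $\rho=1/w_0$.
\end{proof}

\subsection{Coding Into the Constraint}\label{sec:coding}

\noindent
Suppose that $\yy$ avoids $\cF$. A valid signing is found in linear time by treating the maximal runs of ones from left to right, as follows.
\begin{enumerate}
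\item Sign a run of length one or two by $+$ or ${+}{-}$. On a longer run, alternate the signs around its ring. If the length is odd, start and finish at the two ends of a pair of the ring that is not an edge of $G(\yy)$. The proof of Theorem~\ref{main} supplies such a pair.
\item Negate the whole run if its first sign equals the last sign of the preceding run.
\end{enumerate}
As in the proof of Lemma~\ref{rings}, all edges inside a run of length at least three lie on its ring, so Step~1 gives opposite signs to the ends of every edge inside a run. Any other edge joins the last position of one run to the first position of the next, and is handled by Step~2. By Lemma~\ref{pairs}, the result satisfies the TGP$(2)$ constraint.

For example, on a run $[a,a+4]$, breaking the ring at $\{a,a+2\}$ gives ${+}{-}{+}{+}{-}$, and breaking it at $\{a+2,a+4\}$ gives ${+}{-}{-}{+}{-}$, up to negation. These are the regular and the exceptional pattern prescribed for runs of length five in~\cite{KSV}.

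\section{Summary}

\noindent
The TGP$(2)$ constraint asks for a proper two-coloring of a graph that has at most one cycle for each run of ones. The three forbidden blocks of~\cite{KSV} are the three ways in which an odd cycle can occur, and alternating signs around the rings gives an encoder. The reduction from triples to pairs does not extend to $t\ge3$. There, pulses at $i$, $i+1$, and $i+3$ act on slot $i+4$, which no two of them reach on their own.

\end{document}
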